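# Online Inventory Control with Lost Sales and Lead Times: Minimax Regret via Trajectory Gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lost-sales inventory system with lead time $L$ in which demand is adversarial and only sales are observed. We introduce Marginal Unit Descent (MUD), which differentiates the cost along the realized trajectory, following the GAPS algorithm of Lin et al. The system is not contractive and its stage costs are not convex. We show that MUD nevertheless inherits the guarantees of online gradient descent on every sample path. When demand is bounded away from zero, its regret against the best base-stock level in $[0,U]$ is $O(U\sqrt{hpT})$ plus a term independent of $T$, where $h$ and $p$ are the holding and lost-sales costs. The leading term does not depend on $L$. We extend the bound to intermittent demand and switching benchmarks, and we prove matching lower bounds. To our knowledge, this is the first $\sqrt T$ guarantee for the model under adversarial demand. For i.i.d. demand it removes a factor $L+1$ from the best previous bound.

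## 1 Introduction

We consider a retailer who manages one product for $T$ periods. Orders take $L$ periods to arrive, and demand that finds the shelf empty is lost. A unit left on the shelf costs $h$ per period, and a lost sale costs $p$. The retailer sees its sales but not the demand it failed to serve. Its goal is to do nearly as well as the best *base-stock policy*, which holds the total stock on hand and in transit at a fixed level in $[0,U]$.

This is a basic model of inventory theory. Optimal policies are hard to compute [2], and base-stock policies are the standard substitute because they are asymptotically optimal when lost sales are expensive [3]. For i.i.d. demand, the regret of learning the best level was first bounded by $O(T^{2/3})$ [4]. It was then lowered to $O(\sqrt T)$ with a constant exponential in $L$ [5], and to $\tilde O((L+1)\max\{h,p\}U\sqrt T)$ [6]. For adversarial demand, $\sqrt T$ regret is known when $L=0$ [7, 8]. This leaves two questions. Is $\sqrt T$ regret possible with both a lead time and adversarial demand? How must the regret grow with $L$?

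Censoring prevents the retailer from simulating higher stock levels, and the lead time lets one decision affect all later costs. The algorithms of [4, 5, 6] respond by fixing the level over epochs or regeneration cycles, and their analyses need stationary demand.

**Contributions.** We answer both questions with a deterministic algorithm, MUD (Algorithm 1), that needs constant time and memory per period beyond the inventory records.

First, we bound the regret of MUD on every sample path by a linear regret plus errors caused by lowering the level (Theorem 3.1). No mixing or contraction is needed.

Second, we deduce regret $O(U\sqrt{\Gamma hpKT})$, plus a term independent of $T$, against a benchmark that uses $K$ levels in succession (Corollary 3.3). Here $\Gamma\ge1$ measures the length of droughts in demand, and $\Gamma=1$ when demand is bounded away from zero. For i.i.d. demand, this improves the dependence on $L$ and on the costs in [6] (Corollary 3.4).

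Third, we show that this rate is optimal up to an absolute constant, even for learners that see the full demand (Theorem 3.5).

**Related Work.** Our starting point is the GAPS algorithm of Lin et al. [1]. GAPS replaces the gradient of a counterfactual cost by a derivative computed along the trajectory actually followed. The discrepancy is charged to the slow movement of the parameter, so the guarantees of online gradient descent (OGD) [9] carry over. We follow this plan. The theorems of [1] assume smooth contractive dynamics and, for regret against a fixed parameter, convex surrogate costs. None of these holds here. Hihat and Fermanian [10] adapted GAPS to inventory systems with lead times and evaluated it empirically, without a regret bound. Other online control results concern linear or geometrically decaying systems [11, 12, 13], or assume uniform mixing and revealed transitions [14].

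Several of our ingredients are classical. The derivative we use is an instance of infinitesimal perturbation analysis [15], and [4, 5] apply it to this model while the level is held fixed. The cumulative cost is known to be convex in a fixed level [16, 17]. Theorem 3.1 extends the resulting subgradient inequality to a level that keeps changing. Tracking individual units is the viewpoint of [18], and treating excess stock as a queue comes from [19].

With zero lead time, Hihat et al. [7] showed that some lower bound on demand is necessary, and Ichikawa et al. [8] obtained bounds in terms of a sell-out time. Our Assumption 2.3 is of the same kind. Amiri et al. [20] study piecewise stationary demand and obtain their weakest guarantees for lost sales with a positive lead time. The papers [21, 22] treat other policy classes under i.i.d. demand, so their bounds are not comparable with ours.

**Notation.** We write $\ell=L+1$ and $a_+=\max\{a,0\}$. The symbol $[s:t]$ denotes $\{s,\dots,t\}$, and $\Pi$ is the projection onto $[0,U]$. Throughout, $h,p,U>0$ and $L\ge0$ is an integer.

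## 2 Preliminaries

The system starts empty, and quantities are real numbers. In period $t$, the learner places an order $o_t\ge0$ and receives the order $o_{t-L}$. The shelf then holds $I_t$ units. A demand $d_t\ge0$ occurs, and
$$\text{Sales: } y_t=\min\{d_t,I_t\},\qquad \text{Cost: } c_t=h(I_t-y_t)+p(d_t-y_t).$$
The learner observes $y_t$ only. We call $t$ a *stockout* if $y_t=I_t$, which the learner can check.

Let $O_t$ and $Y_t$ be the cumulative orders and sales through period $t$, so that $I_t=O_{t-L}-Y_{t-1}$. The *inventory position* is $x_t=O_t-Y_{t-1}$. We have $Y_t=0$ for $t\le L$. For $t\ge\ell$,
$$Y_t=\min\{Y_{t-1}+d_t,\;Y_{t-\ell}+x_{t-L}\},\qquad I_t-y_t=x_{t-L}-(Y_t-Y_{t-\ell}).\tag{1}$$
The second term attains the minimum exactly at stockouts. By (1), the sales in any $\ell$ consecutive periods are at most the largest position.

### 2.1 Policy Class and Performance Metrics

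The base-stock policy with level $\theta\in[0,U]$ keeps $x_t=\theta$ for all $t\ge1$. We write $\hat Y_t(\theta)$ for its cumulative sales. Following [1], we call its cost in period $t$ the *surrogate cost* $F_t(\theta)$.

**Definition 2.1 (Regret).** For an integer $K\ge1$, let
$$R_K(T)=\max_{\mathcal P}\sum_{\mathcal I\in\mathcal P}\Big(\sum_{t\in\mathcal I}c_t-\min_{\theta\in[0,U]}\sum_{t\in\mathcal I}F_t(\theta)\Big),$$
where $\mathcal P$ ranges over partitions of $[1:T]$ into at most $K$ intervals.

Thus $R_1(T)$ is the regret against the best level in hindsight. Larger values of $K$ measure adaptation to changing demand.

### 2.2 Failure of Contraction and Convexity

**Example 2.2.** Let $L=1$. If $d_t\ge\theta$ for all $t$, every unit is sold on arrival and replaced two periods later. Start one trajectory with $\theta$ units on the shelf and another with $\theta$ units in transit. The two swap states forever, so perturbations do not decay.

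Next, start empty and let $d_2=d_3=1$. Then $F_3(\theta)=p$ on $[0,1]$ and $F_3(\theta)=p(2-\theta)$ on $[1,2]$. This surrogate cost is neither convex nor smooth.

### 2.3 Key Assumption

Stock can be reduced only by selling it, so demand must not vanish for too long. We regard the demand sequence as infinite. For $\nu\in(0,\infty]$, define
$$M_t=\min\big\{j\ge1:\ d_{t+1}+\dots+d_{t+j}\ge\min\{j\nu,U\}\big\}.$$

**Assumption 2.3.** There are $\nu\in(0,\infty]$ and $m\ge1$ such that $\mathbb E[M_t\mid d_1,\dots,d_t]\le m$ for all $t>L$.

Any sequence with $d_t\ge\nu$ satisfies this with $m=1$. More generally, it suffices that every $m$ consecutive periods contain demand at least $m\nu$. For $\nu=\infty$, the assumption bounds the expected time for demand to total $U$. It also holds for any i.i.d. demand that is not identically zero. Our bounds depend on $m$ through
$$\Gamma=\max\Big\{1,\ \frac{hm}{p+h\ell}\Big\}.$$

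## 3 Method and Theoretical Results

The ideal OGD update would use the derivative of $F_t$ at the current level, but censored data do not reveal it. As in [1], we differentiate along the realized trajectory instead.

Imagine raising all past positions by one infinitesimal unit. This unit waits on the shelf, at cost $h$ per period, until a stockout occurs. It is then sold, which saves $p$, and its replacement reaches the shelf $\ell$ periods later. Stockouts that occur while it is in transit do not involve it. Algorithm 1 follows this unit with a single timer $\tau$.

**Algorithm 1: Marginal Unit Descent (MUD).**

*Input:* step size $\eta>0$. Set $\theta_1=0$, $\tau=\ell$ and $x_0=y_0=0$. For $t=1,\dots,T$:

1. Order so that $x_t=\max\{\theta_t,\ x_{t-1}-y_{t-1}\}$, and observe $y_t$.
2. If $t<\tau$, set $G_t=0$.
3. Otherwise, if $t$ is not a stockout, set $G_t=h$.
4. Otherwise, set $G_t=-p$ and $\tau\leftarrow t+\ell$, and call $t$ a *mark*.
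5. Update $\theta_{t+1}=\Pi(\theta_t-\eta G_t)$.

Away from ties in (1), $G_t$ is the derivative of $c_t$ under a common shift of $x_1,\dots,x_t$. It is therefore the GAPS gradient with an unbounded buffer, taken with respect to the positions. Our proofs do not use differentiability.

### 3.1 Bound on the Approximation Error

Let $\delta_t=(\theta_t-\theta_{t+1})_+$ be the *drop* in the level, and let $z_t=x_t-\theta_t\ge0$ be the *overstock*. Define
$$e_t=h\Big(z_{t-L}+\sum_{u=t-L}^{t-1}\delta_u\Big)\quad\text{for }t\ge\ell,\qquad e_t=0\quad\text{for }t\le L.$$

**Theorem 3.1.** For every demand sequence, every interval $\mathcal I\subseteq[1:T]$ and every $\theta\in[0,U]$, MUD satisfies
$$\sum_{t\in\mathcal I}\big(c_t-F_t(\theta)\big)\le\sum_{t\in\mathcal I}\big(G_t(\theta_t-\theta)+e_t\big)+2U(p+h\ell).$$
The last term can be omitted if $1\in\mathcal I$.

The proof is in Appendix A. It does not show that $c_t$ is close to $F_t(\theta_t)$ in each period, as one would under contraction. Instead, it shows that the marks give an upper estimate of the benchmark's extra sales. The slack in this estimate enters the total cost with a favorable sign.

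### 3.2 Regret Bounds for MUD

Theorem 3.1 reduces the problem to the regret of OGD on the linear losses $G_t\theta$, together with bounds on the drops and the overstock.

**Theorem 3.2.** For every demand sequence and every $K\ge1$, MUD satisfies
$$R_K(T)\le\frac{KU^2}{2\eta}+\eta hpT+h\sum_{t=1}^Tz_t+2KU(p+h\ell).\tag{2}$$
If Assumption 2.3 holds and $\eta\le\nu/h$, then
$$\mathbb E R_K(T)\le\frac{KU^2}{2\eta}+3\Gamma\eta hpT+2KU(p+h\ell).\tag{3}$$
For $\eta\le\nu/h$, the bound (3) also holds without the expectation on any path with $M_t\le m$ for all $t\in[\ell:T+L]$.

MUD is deterministic, so the theorem covers adversaries that react to its orders. Tuning the step size gives our main upper bound.

**Corollary 3.3.** Under Assumption 2.3, set $\eta=\min\{U\sqrt{K/(6\Gamma hpT)},\ \nu/h\}$. Then
$$\mathbb E R_K(T)\le U\sqrt{6\Gamma hpKT}+\frac{KhU^2}{2\nu}+2KU(p+h\ell).$$

The leading term does not grow with $L$ because two effects cancel. A unit drop in the level contributes about $p+h\ell$ to the bound. But the level is frozen while the marginal unit is in transit, which limits the total drop to $\eta hpT/(p+h\ell)$.

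If $\nu$ and $m$ are unknown, one can take $\eta=U\sqrt{K/(hpT)}$. Once $T\ge KhU^2/(p\nu^2)$, (3) then gives the leading term $O(\Gamma U\sqrt{hpKT})$.

**Corollary 3.4 (I.i.d. demand).** Let the demands be i.i.d. Fix $b>0$ and suppose $\mu=\mathbb E\min\{d_1,b\}>0$. Then Assumption 2.3 holds with $\nu=\mu/2$ and $m=2b/\mu$. With the step size of Corollary 3.3,
$$\mathbb E R_1(T)\le U\sqrt{6\Gamma hpT}+\frac{hU^2}{\mu}+2U(p+h\ell),\qquad\Gamma\le\max\Big\{1,\frac{2b}{\mu\ell}\Big\}.$$
Moreover:

1. For $\zeta\in(0,1)$, take $m=\lceil 8b\mu^{-1}\log(T/\zeta)\rceil$ in $\Gamma$ and $\eta$ instead. The bound on $R_1(T)$ then holds with probability at least $1-\zeta$.
2. Suppose $\mathbb Ed_1<\infty$ and $T\ge\ell$, and let $\lambda(\theta)$ be the long-run average cost of level $\theta$. Then $\mathbb E\sum_{t\le T}c_t-T\inf_\theta\lambda(\theta)\le\mathbb ER_1(T)+U(p+h\ell)$.

For a fixed demand distribution, the factor $(L+1)\max\{h,p\}$ in [6] is thus replaced by $O(\sqrt{hp})$. A suitable $U$ usually grows with $L$, but it enters both leading terms in the same way. The results of this subsection are proved in Appendix B.

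### 3.3 A Matching Lower Bound

**Theorem 3.5.** Fix $h,p,U,L,K,\nu$ and $m\ge1$. Suppose that $\nu\le U/(2\ell)$ or $hm\ge p+h\ell$. There is an oblivious demand process satisfying Assumption 2.3 under which every ordering algorithm has
$$\mathbb E R_K(T)\ge(1-o(1))\,U\sqrt{\frac{\Gamma hpKT}{8\pi}}\qquad\text{as }T\to\infty.$$
The $o(1)$ term does not depend on the algorithm. The algorithm may randomize, know the law of the process and observe all past demands.

Together with Corollary 3.3, this shows that the minimax regret is $\Theta(U\sqrt{\Gamma hpKT})$. The asymptotic constant lies between $1/\sqrt{8\pi}$ and $\sqrt6$. The proof, in Appendix C, builds a demand process on which no policy beats a base-stock policy in expectation by more than a constant. The best level in hindsight then gains from the fluctuations of demand.

## 4 Conclusion and Future Directions

We determined the minimax regret for learning base-stock levels with lost sales, lead times and censored adversarial demand. The trajectory gradient of [1] attains it, with a monotone comparison of cumulative sales taking the place of contraction.

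Some questions remain. Our hard instances are not i.i.d. when $L>0$, so the optimal dependence on $L$ for i.i.d. demand may be smaller still. Our optimal tuning uses $K$, $\nu$ and $m$. We also assume divisible stock and constant cost rates. Finally, it would be interesting to compete with capped or feature-based base-stock policies.

---

**Outline of the appendices.**

- Appendix A proves the pathwise reduction.
- Appendix B bounds the drops and the overstock, and derives the regret bounds.
- Appendix C proves the lower bound.

## A Proof of Theorem 3.1

Under MUD we have $\theta_t\le x_t\le U$, by induction. Marks are at least $\ell$ periods apart, and none occurs before period $\ell$. Hence each $t\ge\ell$ falls into one of two cases.

- **Case (a).** The window $[t-L:t]$ contains no mark. Then $t$ is not a stockout, and $G_t=h$.
- **Case (b).** The window contains exactly one mark $f$. Then $G_t=-p$ if $f=t$, and $G_t=0$ otherwise.

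The level rises only in the update that follows a mark. In case (b) there is no mark in $[t-L:f-1]$, so
$$x_{t-L}\ge\theta_{t-L}\ge\theta_f.\tag{4}$$

Fix $\theta\in[0,U]$ and write $\hat Y_t=\hat Y_t(\theta)$. Define
$$\Phi_t=\sum_{\text{marks }f\le t}(\theta-\theta_f),\qquad\Psi_t=\Phi_t-(\hat Y_t-Y_t).$$
Here $\Phi_t$ estimates the benchmark's extra sales, and $\Psi_t$ is the slack in that estimate. Both vanish for $0\le t\le L$.

**Lemma A.1.** For every $t\ge\ell$, $\Psi_t\ge\min\{\Psi_{t-1},\Psi_{t-\ell}\}$.

*Proof.* Suppose $t$ is not a stockout. Then $\Phi_t=\Phi_{t-1}$ and $Y_t-Y_{t-1}=d_t\ge\hat Y_t-\hat Y_{t-1}$. Hence $\Psi_t\ge\Psi_{t-1}$.

Suppose $t$ is a stockout. Then we are in case (b), so $\Phi_t-\Phi_{t-\ell}=\theta-\theta_f$. By (1) and (4), $Y_t-Y_{t-\ell}=x_{t-L}\ge\theta_f$. Applying (1) to the benchmark gives $\hat Y_t-\hat Y_{t-\ell}\le\theta$. Therefore
$$\Psi_t-\Psi_{t-\ell}\ge(\theta-\theta_f)+\theta_f-\theta=0.\qquad\square$$

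**Lemma A.2.** For every $t\ge\ell$,
$$c_t-F_t(\theta)\le G_t(\theta_t-\theta)+e_t+h(\Psi_{t-\ell}-\Psi_t)+p(\Psi_{t-1}-\Psi_t).$$

*Proof.* Let $V_t=\hat Y_t-Y_t=\Phi_t-\Psi_t$. The second identity in (1), applied to both trajectories, gives
$$c_t-F_t(\theta)=h(x_{t-L}-\theta+V_t-V_{t-\ell})+p(V_t-V_{t-1}).$$
It therefore suffices to show that
$$A_t:=h(x_{t-L}-\theta+\Phi_t-\Phi_{t-\ell})+p(\Phi_t-\Phi_{t-1})\le G_t(\theta_t-\theta)+e_t.$$
In case (a),
$$A_t=h(x_{t-L}-\theta)=G_t(\theta_t-\theta)+h(x_{t-L}-\theta_t).$$
In case (b),
$$A_t=h(x_{t-L}-\theta_f)+p\,\mathbf 1\{f=t\}(\theta-\theta_t)=G_t(\theta_t-\theta)+h(x_{t-L}-\theta_f).$$
Finally, for any $v\in[t-L:t]$,
$$h(x_{t-L}-\theta_v)=h(z_{t-L}+\theta_{t-L}-\theta_v)\le e_t.\qquad\square$$

*Proof of Theorem 3.1.* For $t\le L$ we have $c_t=F_t(\theta)=pd_t$ and $G_t=e_t=0$. We may therefore assume $\mathcal I=[t_1:t_2]$ with $t_1\ge\ell$.

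Let $\psi_-$ and $\psi_+$ be the minimum and maximum of $\Psi$ on the window $[t_1-\ell:t_1-1]$. By Lemma A.1 and induction, $\Psi_u\ge\psi_-$ for all $u\ge t_1-\ell$. When Lemma A.2 is summed over $\mathcal I$, the terms in $\Psi$ telescope to
$$h\Big(\sum_{u=t_1-\ell}^{t_1-1}\Psi_u-\sum_{u=t_2-L}^{t_2}\Psi_u\Big)+p(\Psi_{t_1-1}-\Psi_{t_2})\le(p+h\ell)(\psi_+-\psi_-).$$

If the original interval contains period 1, then $t_1=\ell$ and $\psi_+=\psi_-=0$. In general, take $u<v$ in the window. At most one mark lies in $[u+1:v]$, so $\Phi_v-\Phi_u\in[\theta-U,\theta]$. Also $Y_v-Y_u\in[0,U]$ and $\hat Y_v-\hat Y_u\in[0,\theta]$. Thus $|\Psi_v-\Psi_u|\le2U$, and so $\psi_+-\psi_-\le2U$. $\square$

## B Proofs of the Regret Bounds

Let $\Delta=\sum_{t=1}^T\delta_t$ be the total drop. Since $\theta_1=0$, the total rise of the level is $\Delta+\theta_{T+1}\in[\Delta,\Delta+U]$.

**Lemma B.1.** On every path, $\Delta\le\eta hpT/(p+h\ell)$.

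*Proof.* Let $N$ be the number of marks and $W$ the number of periods with $G_t=h$. Then $\Delta\le\eta hW$. The total rise is at most $\eta pN$, so $\Delta\le\eta pN$.

Between each mark and the previous mark (or time 0) lie $L$ periods with $G_t=0$. Hence $W+\ell N\le T$. It follows that $\Delta/(\eta h)+\ell\Delta/(\eta p)\le T$, which is the claim. $\square$

**Lemma B.2.** If $\eta h\le\nu$, then on every path with finite $M_t$,
$$\sum_{t=1}^Tz_t\le\sum_{u=1}^T\delta_u(L+M_{u+L}).$$

*Proof.* Say that $u$ is *open at time $t$* if $u<t\le u+L+M_{u+L}$. Each $u$ is open at $L+M_{u+L}$ times. It therefore suffices to prove that
$$z_t\le\sum_{u\text{ open at }t}\delta_u.\tag{5}$$

Suppose $z_t>0$. Since $z_1=0$, there is a last period $s<t$ with $z_s=0$. No order is placed in $[s+1:t]$, and the position is positive throughout that range. Thus
$$0<x_t=\theta_s-\sum_{u=s}^{t-1}y_u.\tag{6}$$

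For $u\in[s+L:t-1]$ nothing is in transit, so $I_u=x_u$. Then $I_u-y_u=x_{u+1}>0$, which forces $y_u=d_u$. By (6), the total demand in $[s+L:t-1]$ is less than $U$, and
$$z_t\le\sum_{u=s}^{t-1}\delta_u-\sum_{u=s+L}^{t-1}d_u.\tag{7}$$

Now scan $[s:t-1]$ from left to right, starting at $u=s$.

- If $u$ is open at $t$, set $\delta_u$ aside and move to $u+1$.
- Otherwise, let $j=M_{u+L}$. The range $[u+L+1:u+L+j]$ lies inside $[s+L:t-1]$. Its demand is at least $\min\{j\nu,U\}$ and less than $U$, so it is at least $j\nu$. Each drop is at most $\eta h\le\nu$, so this demand cancels $\delta_u+\dots+\delta_{u+j-1}$ in (7). Move to $u+j$.

The demand ranges used by the scan are disjoint. Only drops at open periods remain uncancelled, which proves (5). $\square$

*Proof of Theorem 3.2.* For $\theta\in[0,U]$, the optimality condition of the projection gives
$$\eta G_t(\theta_{t+1}-\theta)\le(\theta_t-\theta_{t+1})(\theta_{t+1}-\theta)\le\tfrac12(\theta_t-\theta)^2-\tfrac12(\theta_{t+1}-\theta)^2.$$
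Also $G_t(\theta_t-\theta_{t+1})=h\delta_t+p(\theta_{t+1}-\theta_t)_+$. Hence, on any interval $\mathcal I$,
$$\sum_{t\in\mathcal I}G_t(\theta_t-\theta)\le\frac{U^2}{2\eta}+\sum_{t\in\mathcal I}\big(h\delta_t+p(\theta_{t+1}-\theta_t)_+\big).$$

Apply this bound and Theorem 3.1 to each interval of a partition. Since $\sum_te_t\le h\sum_tz_t+hL\Delta$, we obtain
$$R_K(T)\le\frac{KU^2}{2\eta}+h\Delta+p(\Delta+U)+hL\Delta+h\sum_{t=1}^Tz_t+2(K-1)U(p+h\ell).$$
The terms in $\Delta$ add up to $(p+h\ell)\Delta$, which is at most $\eta hpT$ by Lemma B.1. This proves (2).

The drop $\delta_u$ is determined by $d_1,\dots,d_u$. Assumption 2.3 therefore gives $\mathbb E[\delta_uM_{u+L}]\le m\,\mathbb E\delta_u$. By Lemmas B.2 and B.1,
$$h\,\mathbb E\sum_{t=1}^Tz_t\le h(L+m)\,\mathbb E\Delta\le\eta hpT\,\frac{h(L+m)}{p+h\ell}\le(1+\Gamma)\,\eta hpT.$$
Substituting this into (2) and using $2+\Gamma\le3\Gamma$ proves (3). If all the relevant $M_t$ are at most $m$, the same computation holds on the path itself. $\square$

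*Proof of Corollary 3.3.* The chosen step size satisfies
$$3\Gamma\eta hpT\le\tfrac12U\sqrt{6\Gamma hpKT},\qquad\frac{KU^2}{2\eta}\le\tfrac12U\sqrt{6\Gamma hpKT}+\frac{KhU^2}{2\nu}.$$
Substitute these into (3). $\square$

*Proof of Corollary 3.4.* Let $W_j=\sum_{i=1}^j(\min\{d_{t+i},b\}-\mu/2)$. Let $M'$ be the first $j\ge1$ with $W_j\ge0$, so that $M_t\le M'$. For every $n$ we have $W_{\min\{M',n\}}\le b$. Wald's identity then gives $(\mu/2)\,\mathbb E\min\{M',n\}\le b$. Letting $n\to\infty$ verifies Assumption 2.3, and Corollary 3.3 gives the main bound.

For item 1, the multiplicative Chernoff bound gives
$$\Pr(M_t>m)\le\Pr(W_m<0)\le e^{-m\mu/(8b)}\le\zeta/T.$$
Take a union bound over $t\in[\ell:T+L]$ and use the pathwise part of Theorem 3.2.

For item 2, fix $\theta$ and write $\hat Y_t=\hat Y_t(\theta)$. Let $\hat Y'_t$ be the cumulative sales of the same policy, started empty, on the demands $d_{s+1},d_{s+2},\dots$. Then
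$$\hat Y_{s+t}\le\hat Y_s+\theta+\hat Y'_t.$$
For $t\le L$ this follows from the bound on sales in $\ell$ consecutive periods. For larger $t$ it follows from (1) by induction.

Hence $\mathbb E\hat Y_t+\theta$ is subadditive. By Fekete's lemma, $\gamma=\lim_t\mathbb E\hat Y_t/t$ exists and $\mathbb E\hat Y_t\ge\gamma t-\theta$. Also $\gamma\ell\le\theta$. Summing the costs with (1) gives
$$\sum_{t=1}^TF_t(\theta)=h\theta(T-L)-h\sum_{t=T-L}^T\hat Y_t+p\Big(\sum_{t=1}^Td_t-\hat Y_T\Big).$$
Therefore $\lambda(\theta)=h\theta+p\,\mathbb Ed_1-(p+h\ell)\gamma$, and
$$\mathbb E\sum_{t=1}^TF_t(\theta)\le T\lambda(\theta)+(p+h\ell)\theta-hL\Big(\theta-\frac{\gamma\ell}{2}\Big)\le T\lambda(\theta)+(p+h\ell)U.$$
Item 2 follows because $\sum_tc_t\le R_1(T)+\sum_tF_t(\theta)$ for every $\theta$. $\square$

## C Proof of Theorem 3.5

**The demand process.** Put $H=h\ell$, $a=H/(p+H)$ and $r=1/\Gamma$. Choose a baseline demand $\beta$ as follows.

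- If $hm<p+H$, let $\beta=\nu$. Then $r=1$, and $\ell\beta\le U/2$ by hypothesis.
- If $hm\ge p+H$, let $\beta=0$. Then $r=(p+H)/(hm)$.

Let $\xi_1=0$. For $k\ge2$, let $\xi_k$ be a fresh Bernoulli$(a)$ variable with probability $r$, and let $\xi_k=\xi_{k-1}$ otherwise. *Block $k$* consists of the periods $[k\ell:k\ell+L]$. Set $d_{k\ell}=\beta+U\xi_k$ for $k\ge1$, and $d_t=\beta$ in all other periods.

Assumption 2.3 holds in both cases. In the first, $M_t=1$. In the second, each block after block 1 opens with demand $U$ with conditional probability at least $ra$. Hence $\mathbb E[M_t\mid d_1,\dots,d_t]\le\ell/(ra)=m$ for $t\ge\ell$.

Define the *profit* in period $t$ as $py_t-h(I_t-y_t)=pd_t-c_t$. Regret is then a difference of profits. Let
$$Z_k=p\xi_k-H(1-\xi_k)=(p+H)(\xi_k-a).$$

**Lemma C.1.** A base-stock policy with level $\theta\in[\ell\beta,U]$ earns $p\ell\beta+(\theta-\ell\beta)Z_k$ in every block $k\ge2$.

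*Proof.* The first order, of size $\theta$, arrives in period $\ell$. After that, the arrival in period $t+\ell$ equals the sales in period $t$. In block 1 the policy sells $\beta$ in every period. So block 2 opens with $\beta+(\theta-\ell\beta)$ units on the shelf, and $\beta$ units arrive in each of its other periods.

Suppose block $k$ has this form. If $\xi_k=1$, the extra $\theta-\ell\beta$ units are sold at once and replaced at the start of the next block. If $\xi_k=0$, they stay on the shelf for all $\ell$ periods. In both cases the baseline demand is met, the profit is as claimed, and block $k+1$ has the same form. $\square$

**Lemma C.2.** For every algorithm and every $n\ge2$, the expected profit in blocks $2,\dots,n$ is at most $(n-1)p\ell\beta+CU$, where $C=(p+H)(1-r)/r$.

*Proof.* Let $\mathcal F_k$ be generated by $\xi_1,\dots,\xi_k$ and the algorithm's internal randomness. For $j\in[0:L]$, let
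$$Q_{k,j}=O_{k\ell+j-L}-Y_{k\ell-1}$$
be the stock made available in block $k$ through period $k\ell+j$. It involves only orders placed before $d_{k\ell}$ is revealed. Hence
$$w_k=\min\Big\{U,\ \min_{0\le j\le L}\big(Q_{k,j}-(j+1)\beta\big)_+\Big\}$$
is $\mathcal F_{k-1}$-measurable.

If $\xi_k=1$, the sales in block $k$ are at most $\ell\beta+U$. They are also at most $Q_{k,j}+(L-j)\beta$ for each $j$. So they are at most $\ell\beta+w_k$.

If $\xi_k=0$, the sales are at most $\ell\beta$, and at least $w_k$ units remain on the shelf at the end of each period. In both cases, the profit in block $k$ is at most $p\ell\beta+w_kZ_k$.

If $r=1$, then $\mathbb E[w_kZ_k]=0$ and the lemma follows. Otherwise $\beta=0$ and $w_k=\min\{U,I_{k\ell}\}$. In this case $w_k\ge w_{k-1}$ whenever $\xi_{k-1}=0$, since block $k-1$ then has no demand.

Let $B_k=C(1-\xi_k)w_k\in[0,CU]$. We have
$$\mathbb E[Z_k\mid\mathcal F_{k-1}]=Cr(\xi_{k-1}-a),\qquad\mathbb E[1-\xi_k\mid\mathcal F_{k-1}]=(1-r)(1-\xi_{k-1})+r(1-a).$$
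Combining these gives
$$\mathbb E[w_kZ_k-B_k\mid\mathcal F_{k-1}]=-C(1-\xi_{k-1})w_k\le-B_{k-1}.$$
Summing over $k$ yields $\mathbb E\sum_{k=2}^nw_kZ_k\le\mathbb E[B_n-B_1]\le CU$. $\square$

*Proof of Theorem 3.5.* Let $n$ be the last block contained in $[1:T]$. Split the blocks $2,\dots,n$ into $K$ consecutive groups $\mathcal G_1,\dots,\mathcal G_K$, each with $T/(K\ell)+O(1)$ blocks.

Fewer than $3\ell$ periods remain, and we attach them to the first and last groups. In each such period the algorithm earns at most $p(\beta+U)$ and a benchmark earns at least $-hU$. These periods therefore lower the regret by at most $O(1)$.

On each group, compare with the better of the levels $\ell\beta$ and $U$. Since $U-\ell\beta\ge U/2$, Lemmas C.1 and C.2 give
$$\mathbb ER_K(T)\ge\frac U2\sum_{i=1}^K\mathbb E\Big(\sum_{k\in\mathcal G_i}Z_k\Big)_+-O(1).$$
The right side does not depend on the algorithm.

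The sequence $(Z_k)$ is an irreducible aperiodic Markov chain on two states. In stationarity it has mean zero, variance $pH$ and lag-$j$ correlation $(1-r)^j$. Its asymptotic variance is therefore
$$\sigma^2=pH\,\frac{2-r}{r}\ge\Gamma hp\ell.$$
The central limit theorem for finite Markov chains applies from either initial state. Together with Fatou's lemma, it gives
$$\mathbb E\Big(\sum_{k\in\mathcal G_i}Z_k\Big)_+\ge(1-o(1))\,\sigma\sqrt{\frac{T}{2\pi K\ell}}.$$
Summing over the $K$ groups proves the theorem. $\square$
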